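\documentclass[prd,aps,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-1}
\usepackage{hyperref}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Len}{\mathcal{L}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\pv}{\mathrm{p.v.}\!}

\begin{document}

\title{Holographic entanglement negativity for two intervals at arbitrary separation in $\mathrm{AdS}_3/\mathrm{CFT}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the entanglement negativity of two intervals in a holographic $(1+1)$-dimensional conformal field theory at every value of the cross ratio, to leading order in the central charge $c$. Starting from the cosmic brane prescription of Dong, Kudler-Flam and Rath, we construct the fully backreacted $AdS_3$ geometry with four conical defects. We show that it is the only reflection symmetric solution with the topology of a ball, and we evaluate its action exactly. The result is the maximum, over one real parameter, of a classical Virasoro block plus an explicit integral of gamma functions. Whenever the entanglement wedge is connected, the negativity lies strictly between three quarters of the mutual information and three halves of the wedge cross section, and we determine the sharp gap on each side. The negativity remains of order $c$ down to a cross ratio $0.1817<x_c<0.1820$, well below the mutual information transition at $x=1/2$. The result applies to the vacuum on a line and on a circle and to the thermal state on a line, and it contains the known expressions for adjacent intervals as limits.
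\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The $AdS/CFT$ correspondence turns questions about entanglement in strongly coupled field theories into questions about geometry. The basic example is the Ryu-Takayanagi (RT) formula \cite{RT}, which gives the entanglement entropy of an interval in a $CFT_{1+1}$ \cite{CC} as the length of a geodesic in $AdS_3$. Two intervals of a larger system are in a mixed state, and their entropies do not measure the entanglement between them. A computable measure for this situation is the {\it entanglement negativity} \cite{VW,Plenio}, for which Calabrese, Cardy and Tonni developed a replica technique \cite{CCT}. For adjacent intervals its form is fixed by conformal symmetry. For separated intervals it is a theory dependent function of the cross ratio, and this function has been found only recently, in free theories \cite{Arias,Pye,Cordova}.

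The holographic description of the negativity has been sought since \cite{RR,KPP,CMS}. Jain, Malvimat, Mondal and Sengupta \cite{JMMS} conjectured that for adjacent intervals it is an algebraic sum of geodesic lengths equal to $\frac34\I$, where $\I$ is the mutual information. They verified this at zero temperature, at finite size and at finite temperature, and left disjoint intervals as an open problem. The construction was extended to intervals in close proximity in \cite{MMPS}. A different proposal \cite{KFR,KKR} gives $\frac32E_W$, where $E_W$ is the entanglement wedge cross section.

Dong, Qi and Walter \cite{DQW} then found that the dominant bulk saddles for the negativity break the replica symmetry, and obtained $\frac12\I$ in fixed-area states. For general holographic states Dong, Kudler-Flam and Rath (DKR) \cite{DKR} derived a prescription in terms of several backreacting cosmic branes. They also argued that the replica symmetric configurations behind $\frac32E_W$ are not gravitational saddles. For two disjoint intervals their prescription requires a geometry with four interacting conical defects, none of which is weak. To our knowledge this geometry has not been constructed, so the negativity that it predicts has remained unknown.

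In this article we construct this geometry and evaluate its action. For every cross ratio $0<x<1$ we obtain
\begin{equation}\label{main}
\E=\frac c3\,\max\Big\{0,\ \max_{k\ge0}\big[W(\tfrac14+k^2,x)+\Phi(k)\big]\Big\}.
\end{equation}
Here $W$ is the classical Virasoro block with vanishing external weights, defined in eq.~\eqref{W}, and $\Phi$ is the explicit function in eq.~\eqref{Phi}. The conjecture of \cite{JMMS} is recovered as the leading term for $x\to1$. Beyond this term we find that $\E-\frac34\I>0.165\,c$ and $\frac32E_W-\E>0.181\,c$ for all $x\ge\frac12$, and we obtain the optimal constants in closed form. We also locate the transition below which the order $c$ negativity vanishes. For equal intervals it occurs at more than three times the separation at which the order $c$ mutual information vanishes.

The article is organized as follows. In section~\ref{sec:neg} we review the negativity and state the holographic assumptions on which our computation rests. In section~\ref{sec:hol} we construct the bulk geometry and derive eq.~\eqref{main}. In section~\ref{sec:app} we compare it with the earlier proposals, locate the transition, and apply the result at zero and finite temperature. Section~\ref{sec:sum} contains a summary.

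\section{Entanglement Negativity}
\label{sec:neg}

In this section we collect the definitions and the earlier results that we need.

\subsection{Entanglement negativity in quantum information theory}

Let $\rho_A$ be the reduced density matrix of a subsystem $A=A_1\cup A_2$, and let $\rho_A^{T_2}$ denote its transpose on the indices of $A_2$ alone. The entanglement negativity between $A_1$ and $A_2$ is
\begin{equation}
\E=\ln\Tr\big|\rho_A^{T_2}\big| .
\end{equation}
It vanishes for separable states and bounds the distillable entanglement from above \cite{VW}.

\subsection{Entanglement negativity in $CFT_{1+1}$}

We consider the vacuum and the intervals $A_1=[z_1,z_2]$ and $A_2=[z_3,z_4]$, with $z_1<z_2<z_3<z_4$. Their negativity is UV finite and conformally invariant \cite{CCT}. Writing $z_{ij}=z_i-z_j$, it is therefore a function of
\begin{equation}
x=\frac{z_{21}z_{43}}{z_{31}z_{42}},\qquad\text{or of}\qquad \sigma=\ln\frac{x}{1-x}.
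\end{equation}
The intervals become adjacent as $x\to1$. In a holographic theory the entanglement wedge of $A$ is connected for $x>\frac12$, where \cite{Headrick,TU}
\begin{equation}\label{IEW}
\I=\frac c3\,\sigma,\qquad E_W=\frac c6\ln\frac{1+\sqrt x}{1-\sqrt x}.
\end{equation}
We use these expressions also at $x=\frac12$. For $x<\frac12$ both quantities vanish at order $c$.

\subsection{Large central charge limit}
\label{sec:largec}

We set the $AdS_3$ radius to one, so that $c=3/2G_N$ \cite{BH}, and keep only terms of order $c$. DKR \cite{DKR} regard $\rho_A$ as a vector in a doubled Hilbert space, for which $(\rho_A^{T_2})^2$ is a reduced density matrix. The negativity then becomes a R\'enyi entropy of order one half, with two candidate RT surfaces of lengths $\Len$ and $\Len'$. The modified cosmic brane proposal \cite{DKRmod} gives
\begin{equation}\label{MCB}
\E=\max_{\Len,\Len'}\Big[\frac12\ln Z_2(\Len,\Len')+\frac{\min(\Len,\Len')}{8G_N}\Big],
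\end{equation}
where $Z_2$ is the gravitational path integral for $\Tr\rho_A^2$ with these lengths held fixed.

Two bulk topologies contribute to $Z_2$, corresponding to a disconnected and a connected entanglement wedge. It is shown in \cite{DKR} that the first gives zero. The second gives the action of the original geometry minus that of a geometry with cosmic branes. These branes produce the opening angle $3\pi$ on the RT surfaces of $A_1$ and $A_2$, and the opening angle $\pi$ on the connected RT surface of $A$.

It is useful to switch on the branes gradually. Let $\gamma_{ij}$ be the brane anchored at $z_i$ and $z_j$. For $0\le t\le\frac12$ let $I_t$ be the on-shell action, including the brane terms, for the opening angles
\begin{equation}\label{angles}
2\pi(1+t)\ \text{ on }\gamma_{12},\gamma_{34},\qquad 2\pi(1-t)\ \text{ on }\gamma_{23},\gamma_{14}.
\end{equation}
At leading order $\ln Z_2$ is the larger of its two contributions, and the order of two maximizations is immaterial. Hence eq.~\eqref{MCB} reads
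\begin{equation}\label{presc}
\E=\frac c3\max\big\{0,f(\tfrac12,x)\big\},\qquad \frac c3\,f(t,x)=I_0-I_t .
\end{equation}
Note that the topology is selected after the maximization over lengths. It need not be the one that dominates $\Tr\rho_A^2$.

We take eq.~\eqref{presc} as our starting point. As is usual in such computations, we assume that the brane geometry retains the topology of a ball and the time reflection symmetry of the vacuum. We also use the standard formulas for the variation of an on-shell action, recalled in section~\ref{sec:action}. No expansion in $t$ or $x$ is made, and the dominance of a conformal block is not assumed.

\section{Holographic entanglement negativity for two intervals}
\label{sec:hol}

In this section we determine $f(t,x)$ for $0<t\le\frac12$. We first reduce the bulk problem to a conformal mapping problem, which gives both derivatives of $f$. We then fix the accessory parameter of the map and integrate.

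\subsection{The backreacted geometry}
\label{sec:geom}

Away from the branes the bulk is locally the hyperbolic space $\mathbb H^3$. The slice fixed by time reflection contains the four branes, which are geodesics, and it is totally geodesic elsewhere. Consecutive branes share a boundary endpoint. They therefore cut the slice into an ideal quadrilateral $Q$ and four half planes.

Consider the half of the bulk that lies on one side of the slice. Its dihedral angles along the branes are half of the angles in eq.~\eqref{angles}. We place $Q$ in the Poincar\'e model of $\mathbb H^3$, with boundary coordinate $w$, so that its vertices are real numbers $p_1<p_2<p_3<p_4$. Its only modulus is
\begin{equation}
y=\frac{p_{21}p_{43}}{p_{31}p_{42}},\qquad\text{or}\qquad s=\ln\frac{y}{1-y}.
\end{equation}
The four half planes are attached to the sides of $Q$ and bent through the angle $\pi t$, in alternating directions. They end on four circular arcs that meet the real axis at the angle $\pi t$. The arcs $p_1p_2$ and $p_3p_4$ lie in the lower half plane, and the arcs $p_2p_3$ and $p_4p_1$ lie in the upper half plane.

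For $t\le\frac12$ the bent surface is embedded. Indeed, the planes orthogonal to $Q$ through its sides cut off four disjoint half spaces, and each half plane lies in the closure of one of them. The arcs thus form a Jordan curve, which bounds a domain $D(t,y)$. Consecutive arcs have a common tangent, so all interior angles of $D$ equal $\pi$. At $t=\frac12$ the boundary of $D$ consists of four semicircles.\footnote{Bent planes are a classical tool of hyperbolic geometry. Those bounded by differentiable piecewise circular curves also arise in an optimization problem for the Loewner energy \cite{Wang}.}

Let us glue to the half bulk the region of $\mathbb H^3$ on the far side of the bent surface. The result is a complete, smooth and simply connected hyperbolic manifold, and so it is $\mathbb H^3$. Hence the half bulk is the region between the bent surface and $D$. Conversely, doubling this region along the bent surface gives a solution with the angles \eqref{angles}. All solutions in our class are therefore labelled by $y$. The boundary condition requires a conformal map $w(z)$ of the upper half plane onto $D(t,y)$ with $w(z_i)=p_i$, and this determines $x$ as a function of $t$ and $y$.

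The map to a circular polygon is governed by its Schwarzian derivative, which extends by reflection to a real rational function \cite{Nehari}. Under $w\to1/(w-p_i)$ the two arcs at $p_i$ become parallel half lines that run in opposite directions. Near $z_i$ we therefore have
\begin{equation}
\frac1{w-p_i}=\frac{b_i}{z-z_i}+b_i'\ln(z-z_i)+\text{holomorphic},\qquad b_i\ne0 .
\end{equation}
It follows that $w'(z_i)$ is finite and nonzero, and that $\{w,z\}$ has at most a simple pole at $z_i$. Since $\{w,z\}=O(z^{-4})$ at infinity,
\begin{equation}\label{schw}
\{w,z\}=-2\mu\,U(z),\qquad
U(z)=-\frac{z_{31}z_{42}}{\prod_i(z-z_i)}=-\sum_i\frac{\partial\sigma/\partial z_i}{z-z_i},
\end{equation}
with a single real accessory parameter $\mu$. Equivalently, $w$ is a ratio of two solutions of
\begin{equation}\label{ode}
\psi''=\mu\,U\psi .
\end{equation}
The function $U$ is positive on the two intervals and negative between them. It transforms as a quadratic differential under M\"obius maps, so we may place the $z_i$ in any convenient frame.

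\subsection{Variation of the action}
\label{sec:action}

The derivative of the on-shell action with respect to a brane tension is the length of that brane \cite{Dong}. The tensions in eq.~\eqref{angles} are $-t/4G_N$ and $t/4G_N$ respectively. A cutoff $\epsilon$ in the $z$ plane lies at the height $\epsilon|w'|$, so the lengths are
\begin{equation}
\Len_{ij}=\ln\frac{p_{ij}^2}{\epsilon^2\,|w'(z_i)w'(z_j)|}.
\end{equation}
The cutoffs cancel in the combination $\Len_{12}+\Len_{34}-\Len_{23}-\Len_{14}=2s$, which gives $\partial_tf=s$.

The dependence on the endpoints follows from the Ward identity for the boundary stress tensor, as in \cite{Hartman,Faulkner}. In our geometry $\langle T\rangle=\frac c{12}\{w,z\}$. The derivative of $-I_t$ under a real displacement of $z_i$ is the residue of $\langle T\rangle$ at $z_i$ plus its complex conjugate. By eq.~\eqref{schw} this equals $\frac c3\mu\,\partial\sigma/\partial z_i$. Together the two variations give
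\begin{equation}\label{var}
df=s\,dt+\mu\,d\sigma,\qquad f(0,x)=0 .
\end{equation}

\subsection{The accessory parameter}
\label{sec:acc}

We now relate $\mu$ and $s$ to $t$ and $x$. For this we use the functions
\begin{equation}
u_j(z)=\frac{w(z)-p_j}{\sqrt{w'(z)\,w'(z_j)}} ,
\end{equation}
which solve eq.~\eqref{ode} with $u_j(z_j)=0$ and $u_j'(z_j)=1$. Each $u_j$ is real on the two segments that meet at $z_j$. Since $w$ is injective, it has no other zero on these segments, endpoints included.

Let $r=\mu z_{31}/(z_{21}z_{32})$, so that $\mu U$ has the residue $-r$ at $z_2$. Near this point eq.~\eqref{ode} gives
\begin{equation}\label{logs}
\frac{u_1'}{u_1}=-r\ln(z_2-z)+h_1+o(1),\qquad
\frac{u_3'}{u_3}=-r\ln(z-z_2)+h_3+o(1),
\end{equation}
with real constants $h_1$ and $h_3$. The difference of the left hand sides is $w'/(w-p_1)-w'/(w-p_3)$. The tangent to the boundary of $D$ at $p_2$ has the direction $e^{i\pi t}$. Letting $z\to z_2$ in the upper half plane, we obtain
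\begin{equation}\label{key}
h_1-h_3+i\pi r=e^{i\pi t}\,|w'(z_2)|\,\frac{p_{31}}{p_{21}p_{32}} .
\end{equation}
In particular $\mu>0$ and $h_1-h_3=\pi r\cot\pi t$.

This condition identifies $\mu$ as an eigenvalue.\footnote{Sturm-Liouville methods for the accessory parameters of other circular quadrilaterals are used in \cite{KP,Eremenko}. Eq.~\eqref{jacobi} is Jacobi's ground state substitution.} In the frame $(z_1,z_2,z_3,z_4)=(-1,0,1,1/\eta)$, with $\eta=1-2x$, we have $r=2\mu$ and
\begin{equation}
-U=V_x(z)=\frac{2}{z(1-z^2)(1-\eta z)} .
\end{equation}
Let $\psi$ equal $u_1/u_1(0)$ on $[-1,0]$ and $u_3/u_3(0)$ on $[0,1]$. It is positive on $(-1,1)$, and $h=\psi'/\psi$ obeys $h'+h^2=-\mu V_x$ for $z\neq0$. Let $\varphi$ be real with $\varphi(\pm1)=0$ and $\int\varphi'^2<\infty$. We integrate by parts outside a small symmetric interval around $z=0$ and then shrink this interval. The logarithms in eq.~\eqref{logs} cancel between the two sides, leaving
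\begin{equation}\label{jacobi}
\int_{-1}^1(\varphi'-h\varphi)^2dz=\int_{-1}^1\varphi'^2dz-\mu\ \pv\int_{-1}^1V_x\varphi^2dz-(h_1-h_3)\,\varphi(0)^2,
\end{equation}
where p.v.\ denotes the principal value. The left hand side is nonnegative and vanishes only for $\varphi\propto\psi$. Therefore
\begin{equation}\label{rayleigh}
\frac1{\mu(t,x)}=\max_\varphi\ \frac{\pv\int_{-1}^1V_x\,\varphi^2\,dz+2\pi\cot(\pi t)\,\varphi(0)^2}{\int_{-1}^1\varphi'^2\,dz}.
\end{equation}

Eq.~\eqref{rayleigh} shows that the saddle is unique. The values of $t$ and $x$ fix $\mu$, hence $w$ up to a M\"obius map, and hence $y$. The saddle also exists for every $x$. At fixed $t$ the function $x(y)$ is continuous, because the Riemann map depends continuously on the Jordan curve \cite{Pommerenke}. For $y\to0$ we may shrink the arc $p_1p_2$ to a point at a fixed distance from the arc $p_3p_4$. The extremal distance between these arcs then diverges, so $x\to0$. In the same way $x\to1$ as $y\to1$. Thus $y\mapsto x$ is an increasing bijection of $(0,1)$.

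The maximum in eq.~\eqref{rayleigh} is a simple eigenvalue of a compact quadratic form, so it is analytic in $t$ and $x$. We have $\psi(0)\ne0$ and $\partial_\eta V_x=2/[(1-z^2)(1-\eta z)^2]>0$. First order perturbation theory then gives
\begin{equation}\label{mono}
\partial_t\mu>0,\qquad \partial_x\mu>0 .
\end{equation}

To find $y$ we introduce the M\"obius invariant quantities
\begin{equation}
a_{ij}=\Big|\frac{u_i(z_j)}{z_{ij}}\Big|=\frac{|p_{ij}|}{|z_{ij}|\,|w'(z_i)w'(z_j)|^{1/2}} .
\end{equation}
Iterating eq.~\eqref{ode} from $z_1$ gives $a_{12}=a(\mu,x)$, where
\begin{equation}\label{aseries}
a(\mu,x)=1+\sum_{n\ge1}\frac{\mu^n}{z_{21}}\int\limits_{z_1<\xi_1<\dots<\xi_n<z_2}(\xi_1-z_1)(\xi_2-\xi_1)\cdots(z_2-\xi_n)\prod_{i=1}^nU(\xi_i)\,d\xi_i .
\end{equation}
This is an entire function of $\mu$ with positive Taylor coefficients. A cyclic relabelling of the points sends $U\to-U$ and $x\to1-x$, so $a_{23}=a(-\mu,1-x)$.

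Both the marked half plane and $D$ have two anticonformal reflections, which permute the vertices as $(12)(34)$ and $(14)(23)$. The Riemann map intertwines them, so $a_{12}=a_{34}$, $a_{23}=a_{14}$ and $a_{13}=a_{24}$. The definition of $a_{ij}$ now gives
\begin{equation}
y=x\,\frac{a_{12}^2}{a_{13}^2},\qquad 1-y=(1-x)\,\frac{a_{23}^2}{a_{13}^2},
\end{equation}
while the imaginary part of eq.~\eqref{key} reads $a_{13}\sin\pi t=\pi\mu\,a_{12}a_{23}$. Eliminating $a_{13}$ we arrive at
\begin{equation}\label{R}
\frac{\sin\pi t}{\sqrt{1-y}}=\frac{\pi\mu\,a(\mu,x)}{\sqrt{1-x}},\qquad
\frac{\sin\pi t}{\sqrt y}=\frac{\pi\mu\,a(-\mu,1-x)}{\sqrt x},
\end{equation}
and therefore
\begin{equation}\label{s}
s=\sigma+2\ln\frac{a(\mu,x)}{a(-\mu,1-x)} .
\end{equation}
The numerator increases with $\mu$. The denominator decreases, by Sturm comparison, since $u_2$ has no zero on $(z_2,z_3]$. Hence $s$ increases with $t$, and $y>x$.

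As a check, eq.~\eqref{var} requires $\partial_\sigma s=\partial_t\mu$. For small $t$, eqs.~\eqref{s} and \eqref{rayleigh} give respectively
\begin{equation}
s=\sigma+2t\,v+O(t^2),\qquad \mu=t+t^2\frac{dv}{d\sigma}+O(t^3),\qquad v=-\frac{\ln(1-x)}{x}-\frac{\ln x}{1-x},
\end{equation}
in agreement with this condition. This order describes the Gaussian fluctuations of the geodesic lengths, which were studied in \cite{MWW}.

\subsection{Limits of small and large separation}
\label{sec:limits}

To integrate eq.~\eqref{var} we need $a(\mu,x)$ at both ends of the range of $x$. In the frame $(-1,1,1/\kappa,-1/\kappa)$ we have
\begin{equation}\label{kappa}
x=\frac{4\kappa}{(1+\kappa)^2},\qquad U=\frac{(1+\kappa)^2}{(1-z^2)(1-\kappa^2z^2)},\qquad 0<\kappa<1 .
\end{equation}
Thus $a(\mu,x)=a(\mu,0)+O(x)$ for bounded $\mu$. At $\kappa=0$ eq.~\eqref{ode} is hypergeometric, and
\begin{equation}\label{a0}
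a\big(\lambda(1-\lambda),0\big)={}_2F_1(\lambda,1-\lambda;2;1)=\frac{1}{\Gamma(1+\lambda)\Gamma(2-\lambda)}=\frac{\sin\pi\lambda}{\pi\lambda(1-\lambda)} .
\end{equation}
On the saddle $\mu$ is indeed bounded. We use the analogous frame for $[z_2,z_3]$ and compare $u_2$ with $1-z^2$, which solves $\psi''=-2\psi/(1-z^2)$. Since $u_2$ has no second zero, $\mu<2$.

For $x\to1$ we set $\mu=\nu(1+\nu)$ with $\nu>-\frac12$ and use the frame $(0,x,1,\infty)$. On $0\le z\le z_*=1-\sqrt{1-x}$ we have
\begin{equation}
U=\frac1{z(1-z)^2}\Big[1+O\Big(\frac{1-x}{1-z}\Big)\Big].
\end{equation}
By variation of parameters the correction changes $u_1$ on this range by a relative amount $O(\sqrt{1-x})$. Without it, $u_1=z(1-z)^{-\nu}\,{}_2F_1(1-\nu,-\nu;2;z)$. Near $z_*$ we therefore have
\begin{equation}\label{g}
u_1\simeq\frac{g(1+\nu)}{1+2\nu}\,(1-z)^{-\nu},\qquad g(\lambda)=\frac{\Gamma(2\lambda)}{\Gamma(\lambda)\Gamma(1+\lambda)} .
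\end{equation}
The involution $1-z\to(1-x)/(1-z)$ preserves eq.~\eqref{ode}, fixes $z_*$ and exchanges $z_1$ and $z_2$. It gives $u_2(z)=-(1-z)\,u_1\big(1-\frac{1-x}{1-z}\big)$. Evaluating the constant Wronskian $u_1u_2'-u_1'u_2=x\,a(\mu,x)$ at $z_*$, we find
\begin{equation}\label{a1}
a\big(\nu(1+\nu),x\big)=\frac{g(1+\nu)^2}{1+2\nu}\,(1-x)^{-\nu}\,[1+o(1)],
\end{equation}
uniformly on compact subsets of $\nu>-\frac12$.

We apply these formulas first to the saddle with $x\to1$, writing $\mu=\nu(1+\nu)$ with $0<\nu<1$. Since $y>x$, the second relation in eq.~\eqref{R} gives $\sin\pi\nu=\sin\pi t+O(1-x)$. At $t=\frac12$ this forces $\nu=\frac12+O(\sqrt{1-x})$. As $\nu$ increases with $t$, it follows that $\nu=t+O(\sqrt{1-x})$ uniformly for $t\le\frac12$. Eq.~\eqref{s} then becomes $s=(1+2t)\sigma+2\ln C(t)+o(1)$, where
\begin{equation}
C(t)=\Gamma(1-t)\Gamma(2+t)\,\frac{g(1+t)^2}{1+2t}=\frac{(1+2t)\,\Gamma(1-t)\,\Gamma(1+2t)^2}{(1+t)\,\Gamma(1+t)^3}.
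\end{equation}

Next let $x\to0$, so that $y\to0$, with $t$ bounded away from $\frac12$. The first relation in eq.~\eqref{R} gives $\mu=t(1-t)+O(y)$. Eqs.~\eqref{s} and \eqref{a1} then show that $y=x^{1-2t+o(1)}$, so this error is negligible even when multiplied by $\sigma$. Hence $s=(1-2t)\sigma-2\ln C(-t)+o(1)$.

Integrating $\partial_tf=s$ in the two limits we obtain, with $K(t)=2\int_0^t\ln C(t')\,dt'$,
\begin{align}
f&=t(1+t)\,\sigma+K(t)+o(1), && x\to1,\quad t\le\tfrac12,\label{near}\\
f&=t(1-t)\,\sigma+K(-t)+o(1), && x\to0,\quad t<\tfrac12 .\label{far}
\end{align}
We will need the values $K_\pm=K(\pm\frac12)$. They follow from the classical integrals $\int_0^1\ln\Gamma=\frac12\ln2\pi$ and $\int_0^{1/2}\ln\Gamma=\frac18+\frac5{24}\ln2+\frac14\ln\pi-\frac32\zeta'(-1)$, which give
\begin{equation}\label{K}
K_-=12\zeta'(-1)+\frac73\ln2\simeq-0.367710,\qquad K_+=K_-+3\ln\frac43\simeq0.495336 .
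\end{equation}

\subsection{The negativity at arbitrary separation}
\label{sec:integrate}

We now trade $\mu$ for a variable in which $s$ is elementary. For $\delta>0$ let $m(\delta,x)$ be the positive solution of
\begin{equation}\label{m}
m\,a(m,x)=\sqrt{1-x}\;\delta\,a(\delta,0).
\end{equation}
The positivity of the coefficients in eq.~\eqref{aseries} ensures that $m$ exists, is unique and analytic, and increases with $\delta$. We define
\begin{equation}\label{W}
W(\delta,x)=\delta\ln x+\int_0^x\Big[\frac{m(\delta,x')}{1-x'}-\delta\Big]\frac{dx'}{x'},\qquad\text{so that}\qquad\partial_\sigma W=m .
\end{equation}
We write $\delta=\lambda(1-\lambda)$, where $0<\lambda\le\frac12$ for $\delta\le\frac14$ and $\lambda=\frac12+ik$ for $\delta=\frac14+k^2$.

The function $W$ is a familiar one. A circuit around $z_j$ adds to a solution $\psi$ the multiple $2\pi i\,\psi(z_j)\,\mathrm{Res}_{z_j}(\mu U)$ of $u_j$. The monodromy around $A_1$ therefore has the trace $2-4\pi^2\mu^2a(\mu,x)^2/(1-x)$, which equals $2\cos2\pi\lambda$ for $\mu=m$. This is the monodromy problem that defines the semiclassical Virasoro block $e^{cW/6}$ with vanishing external weights and exchanged weight $c\delta/6$ \cite{Zam,Hartman}. In what follows we use only the definition \eqref{W}.

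By eq.~\eqref{a0}, the first relation in eq.~\eqref{R} states that
\begin{equation}\label{delta}
\mu=m(\delta,x),\qquad \sin\pi\lambda=\frac{\sin\pi t}{\sqrt{1-y}},\qquad
s=\ln\Big(\frac{\sin^2\pi\lambda}{\sin^2\pi t}-1\Big).
\end{equation}
The saddles are thus labelled by $(t,\delta)$ with $\delta>t(1-t)$. These are analytic coordinates, because $\partial_\sigma s=\partial_t\mu>0$ by eqs.~\eqref{var} and \eqref{mono}. In these coordinates eq.~\eqref{var} becomes
\begin{equation}\label{dN}
d(f-W)=s\,dt-\partial_\delta W\,d\delta .
\end{equation}
Integrating at fixed $\delta$ gives
\begin{equation}\label{fN}
f=W(\delta,x)+N(\delta)+\int_0^t\ln\Big(\frac{\sin^2\pi\lambda}{\sin^2\pi t'}-1\Big)dt',
\end{equation}
where $N$ is real analytic for all $\delta>0$.

It is therefore enough to find $N$ for $\delta<\frac14$. There we may let $t\to\lambda$, so that $y\to0$ and $x\to0$. Since $\delta-t(1-t)=O(y)$, eq.~\eqref{far} gives $f-W\to K(-\lambda)$. Using $\sin^2\pi\lambda-\sin^2\pi t'=\sin\pi(\lambda-t')\sin\pi(\lambda+t')$, the integral in eq.~\eqref{fN} tends to $2\int_0^\lambda\ln(2\cos\pi t')\,dt'$. This integral vanishes at $\lambda=\frac12$. Hence
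\begin{equation}\label{Nprime}
N(\tfrac14)=K_-,\qquad
\frac{dN}{d\lambda}=-2\ln\big[2\cos(\pi\lambda)\,C(-\lambda)\big]=2\ln\frac{g(\lambda)}{g(1-\lambda)},
\end{equation}
where we used $2\cos\pi\lambda=\Gamma(\lambda)\Gamma(1-\lambda)/[\Gamma(2\lambda)\Gamma(1-2\lambda)]$. The last expression is odd under $\lambda\to1-\lambda$. Thus $N$ has no branch point at $\delta=\frac14$, which is a further check of the computation. Continuing to $\lambda=\frac12+ik$ gives $dN/dk=-4\theta(k)$, with
\begin{equation}\label{theta}
\theta(k)=\arg g(\tfrac12+ik)=2k\ln2+\mathrm{Im}\ln\frac{\Gamma(1+ik)}{\Gamma(\frac32+ik)} .
\end{equation}

We now set $t=\frac12$. Eq.~\eqref{delta} gives $\lambda=\frac12+ik$ and $y=\tanh^2\pi k$. The parameter $2\pi k$ is therefore the distance between $\gamma_{23}$ and $\gamma_{14}$, that is, the length of the wedge cross section in the backreacted geometry. The integral in eq.~\eqref{fN} becomes
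\begin{equation}
\int_0^{1/2}\ln\frac{\cosh2\pi k+\cos2\pi t'}{1-\cos2\pi t'}\,dt'=\pi k .
\end{equation}
Hence $f(\frac12,x)=W(\frac14+k^2,x)+\Phi(k)$, where
\begin{equation}\label{Phi}
\Phi(k)=12\zeta'(-1)+\frac73\ln2+\pi k-4\int_0^k\theta(k')\,dk' .
\end{equation}

It remains to fix $k$ in terms of $x$. Let $x(k)$ be the boundary cross ratio of the saddle with parameter $k$. It increases from $0$ to $1$, as shown in section~\ref{sec:acc}. By eq.~\eqref{dN} the partial derivative $\partial_k(W+\Phi)$ vanishes at $x=x(k)$. At fixed $k>0$ this derivative increases strictly with $x$, because $\partial_\delta m>0$. For a given $x$ it is therefore positive when $x(k)<x$ and negative when $x(k)>x$. The saddle is thus the global maximum in $k$,\footnote{The stationarity condition relates gamma functions to a derivative of a classical block. This is the general structure of the connection formulas for Heun's equation \cite{LLNZ,BIPT,LN}.} and
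\begin{equation}\label{final}
f(\tfrac12,x)=\max_{k\ge0}\big[W(\tfrac14+k^2,x)+\Phi(k)\big].
\end{equation}
Together with eq.~\eqref{presc} this establishes our main result, eq.~\eqref{main}.

\section{Properties and applications}
\label{sec:app}

In this section we derive the consequences of eq.~\eqref{main}. We abbreviate $f(x)=f(\frac12,x)$ and $\mu(x)=\mu(\frac12,x)=df/d\sigma$.

\subsection{Comparison with the earlier proposals}

By eq.~\eqref{mono} and section~\ref{sec:limits}, $\mu(x)$ is positive and increases strictly to $\frac34$ as $x\to1$. Thus $f$ is an increasing and strictly convex function of $\sigma$. By eq.~\eqref{near}, $f-\frac34\sigma$ decreases strictly to $K_+$.

A lower bound on $\mu$ follows from eq.~\eqref{rayleigh}. Its limit $x\to1$ at $t=\frac12$ gives
\begin{equation}\label{hardy}
\int\varphi'^2dz\ge\frac34\ \pv\int V_1\,\varphi^2dz
\end{equation}
for $\varphi$ vanishing at $z=1$ and in a neighbourhood of $z=-1$. The M\"obius map $M(z)=\sqrt x\,z/[1-(1-\sqrt x)z]$ fixes $0$ and $1$, and it has $M(-1)>-1$. A direct computation shows that on $(-1,1)$
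\begin{equation}
\frac{M'^2\,V_1(M)}{\sqrt x}-V_x=\frac{4(1-\sqrt x)^2}{(1+z)(1-\eta z)\,[1+(2\sqrt x-1)z]^2}>0 .
\end{equation}
Let $\psi$ be the maximizer in eq.~\eqref{rayleigh}, and define $\varphi(M(z))=\sqrt{M'(z)}\,\psi(z)$, extended by zero. This transformation preserves the integral of the squared derivative. Eq.~\eqref{hardy} then gives $\int\psi'^2>\frac34\sqrt x\ \pv\int V_x\psi^2$, and so
\begin{equation}\label{slopes}
\frac34\sqrt x<\mu(x)<\frac34 .
\end{equation}

By eq.~\eqref{IEW}, the two bounds in eq.~\eqref{slopes} are exactly the $\sigma$ derivatives of $\frac32E_W$ and $\frac34\I$, in units of $c/3$. Moreover $\frac32E_W-\frac34\I\to\frac c2\ln2$ as $x\to1$. Integrating from $x=1$ we obtain, for all $\frac12\le x<1$,
\begin{equation}\label{sandwich}
\frac34\,\I+c\,e_0\ <\ \E\ <\ \frac32\,E_W-c\Big(\frac{\ln2}{2}-e_0\Big),
\end{equation}
where
\begin{equation}\label{e0}
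e_0=\frac{K_+}{3}=4\zeta'(-1)+\frac{25}9\ln2-\ln3\simeq0.1651 .
\end{equation}
Both bounds are approached as $x\to1$, so the constants are optimal. The two proposals therefore give the correct divergence for adjacent intervals, but each differs from $\E$ at order $c$ throughout the connected phase. The expression $-\frac c4\ln(1-x)$ proposed in \cite{MMPS} for nearby intervals likewise omits the constant $c\,e_0$.

\subsection{The phase transition}

The block $W$ obeys elementary bounds that are very tight for small $x$. On $A_1$ eq.~\eqref{kappa} gives
\begin{equation}
(1+\kappa)^2\le(1-z^2)\,U\le\frac{1+\kappa}{1-\kappa}=\frac1{\sqrt{1-x}} .
\end{equation}
By eq.~\eqref{aseries}, $a(m,x)$ then lies between $a(m(1+\kappa)^2,0)$ and $a(m/\sqrt{1-x},0)$. Inserting this in eq.~\eqref{m} yields $\delta\sqrt{1-x}\le m\le\delta/(1+\kappa)^2$. Integrating with $d\sigma=d\ln\kappa/\sqrt{1-x}$, we find
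\begin{equation}\label{Wbounds}
\delta\ln4\kappa\ \le\ W(\delta,x)\ \le\ \delta\ln\frac{4\kappa}{\sqrt{1-\kappa^2}} .
\end{equation}
Eqs.~\eqref{final} and \eqref{Wbounds} show that the increasing function $f$ has exactly one zero $x_c$. The corresponding $\kappa_c$ satisfies
\begin{equation}\label{kc}
4\kappa_c\le e^{-\Lambda}\le\frac{4\kappa_c}{\sqrt{1-\kappa_c^2}},\qquad \Lambda=\max_{k\ge0}\frac{\Phi(k)}{k^2+\frac14}.
\end{equation}

To evaluate $\Lambda$ we note that $\Phi$ is concave. This follows from the integral representation of the digamma function, which gives
\begin{equation}
\theta'(k)=2\ln2-\int_0^\infty\frac{\cos k\xi\;d\xi}{e^\xi+e^{\xi/2}}\ \ge\ \theta'(0)=4\ln2-2>0 .
\end{equation}
For $k<1$ eq.~\eqref{Phi} has the alternating expansion
\begin{equation}\label{Phiseries}
\begin{split}
\Phi(k)&=K_-+\pi k-(8\ln2-4)k^2+4\sum_{n\ge1}(-1)^n\,\frac{2^{2n+1}-(2^{2n+1}-2)\,\zeta(2n+1)}{(2n+1)(2n+2)}\,k^{2n+2}\\
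&\simeq-0.367710+\pi k-1.545177k^2-0.262553k^4+0.118956k^6-0.067714k^8+0.043365k^{10}-\cdots .
\end{split}
\end{equation}
It gives $\Phi(0.48)=0.77160$ and $\Phi'(0.48)=1.5576$ to the digits shown. The value at $k=0.48$ bounds $\Lambda$ from below. Replacing $\Phi$ by its tangent at this point bounds $\Lambda$ from above. We find $1.6061<\Lambda<1.6063$, and eq.~\eqref{kc} then gives
\begin{equation}\label{xc}
0.1817<x_c<0.1820 .
\end{equation}

The order $c$ negativity vanishes for $x\le x_c$. At $x_c$ it is continuous and its slope jumps. Since $s$ increases with $t$, the condition $f>0$ implies $s>0$ at $t=\frac12$. Whenever the brane geometry dominates, the connected RT surface is therefore the shorter one in that geometry, as consistency requires.

The same estimate applies at $x=\frac12$, where $\kappa=3-2\sqrt2$. Using $\Phi(0.74)=1.0472$ and $\Phi'(0.74)=0.542$ in eqs.~\eqref{final} and \eqref{Wbounds}, we obtain
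\begin{equation}\label{half}
0.248\,c<\E\big|_{x=1/2}<0.254\,c .
\end{equation}
The negativity is thus already close to $c/4$ at the point where the mutual information first becomes of order $c$. Eqs.~\eqref{sandwich} and \eqref{half} use only the connected phase formula of \cite{DKR}. The continuation to $x<\frac12$ uses in addition the maximization over both topologies in eq.~\eqref{MCB}.

In the window $x_c<x<\frac12$ the negativity is of order $c$ although the entanglement wedge of the vacuum is disconnected. The distillable entanglement is at most $\frac12\I$ \cite{CW}, so it vanishes there at order $c$. A similar separation between negativity and mutual information was found for thermalized states in \cite{Vardhan}. Here it occurs in the vacuum.

\subsection{Two intervals in the vacuum}

For intervals of lengths $l_1$ and $l_2$ at a distance $d$ on the infinite line, the negativity is given by eq.~\eqref{main} with
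\begin{equation}
x=\frac{l_1l_2}{(l_1+d)(l_2+d)} .
\end{equation}
For $d\to0$ eq.~\eqref{near} gives
\begin{equation}
\E=\frac c4\ln\Big[\frac{l_1l_2}{(l_1+l_2)\,d}\Big]+c\,e_0+o(1).
\end{equation}
This reproduces the adjacent interval result of \cite{CCT,JMMS}, with the distance $d$ in place of the UV cutoff. Since $d$ is a physical length, the constant $c\,e_0$ is unambiguous. For $l_1=l_2=l$ the order $c$ negativity persists up to $d\simeq1.345\,l$, whereas the order $c$ mutual information disappears at $d\simeq0.414\,l$.

\subsection{Two intervals for finite sized systems in vacuum}

The vacuum on a circle of circumference $L$ is dual to global $AdS_3$ and is conformally equivalent to the vacuum on the line. The cutoffs cancel in eq.~\eqref{var}, so $f$ does not depend on the conformal frame. Eq.~\eqref{main} therefore holds with
\begin{equation}
x=\frac{\sin\frac{\pi l_1}L\,\sin\frac{\pi l_2}L}{\sin\frac{\pi(l_1+d)}L\,\sin\frac{\pi(l_2+d)}L}.
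\end{equation}
In the adjacent limit, with $l_1+l_2<L$, it reduces to
\begin{equation}
\E=\frac c4\ln\bigg[\frac{L}{\pi d}\,\frac{\sin\frac{\pi l_1}L\,\sin\frac{\pi l_2}L}{\sin\frac{\pi(l_1+l_2)}L}\bigg]+c\,e_0+o(1),
\end{equation}
whose first term is the finite size result of \cite{JMMS}. Two equal antipodal intervals have $x=\sin^2(\pi l/L)$. Their negativity is of order $c$ once they cover about $28\%$ of the circle, while their mutual information requires half of it.

\subsection{Two intervals at finite temperature}

The thermal state on the line at inverse temperature $\beta$ is dual to the planar BTZ black hole. The exponential map relates it to the vacuum restricted to a half line. Eq.~\eqref{main} then holds with
\begin{equation}
x=\frac{\sinh\frac{\pi l_1}\beta\,\sinh\frac{\pi l_2}\beta}{\sinh\frac{\pi(l_1+d)}\beta\,\sinh\frac{\pi(l_2+d)}\beta},
\end{equation}
and the adjacent limit is
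\begin{equation}
\E=\frac c4\ln\bigg[\frac{\beta}{\pi d}\,\frac{\sinh\frac{\pi l_1}\beta\,\sinh\frac{\pi l_2}\beta}{\sinh\frac{\pi(l_1+l_2)}\beta}\bigg]+c\,e_0+o(1),
\end{equation}
again in agreement with \cite{JMMS}. For $l_1,l_2\gg\beta$ we have $x\to e^{-2\pi d/\beta}$. The negativity of two long intervals is then independent of their lengths, and it vanishes at order $c$ for $d\gtrsim0.271\,\beta$. The corresponding distance for the mutual information is $0.110\,\beta$.

\section{Summary and Discussion}
\label{sec:sum}

We have evaluated the holographic entanglement negativity of two intervals in $AdS_3/CFT_2$ at arbitrary separation, including the full backreaction of the four cosmic branes. Each half of the bulk is a region of hyperbolic space bounded by a bent plane. The slope of the negativity is fixed by the eigenvalue problem \eqref{rayleigh}, and the negativity itself is given by eq.~\eqref{main}. The conjecture of \cite{JMMS} emerges as the leading term in the adjacent limit. The complete function obeys the sharp inequalities \eqref{sandwich} and has its own transition, at $x_c\simeq0.182$.

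The computation also explains the coefficient $\frac34$. By eq.~\eqref{var} the negativity is the integral over $0\le t\le\frac12$ of the geodesic sum that defines the holographic mutual information, evaluated in the backreacted geometry. Without backreaction this integral is $\frac12\I$, the fixed-area result of \cite{DQW}. For nearly adjacent intervals the backreaction multiplies the geodesic sum by $1+2t$, and $\int_0^{1/2}(1+2t)\,dt=\frac34$. At finite separation its effect is no longer a rescaling.

Our results hold at leading order in $c$ and rest on the assumptions of section~\ref{sec:largec}. We have not derived the DKR prescription from the field theory, nor excluded saddles of other topologies or without reflection symmetry. The block in eq.~\eqref{main} has the exchanged weight $\frac c{24}(1+4k^2)$, which lies above the black hole threshold. This suggests that a direct derivation from the heavy spectrum of the $CFT_{1+1}$ may be possible. Other open problems are the extension to more intervals, where $Q$ is replaced by an ideal polygon and further phases compete, and the case of higher dimensions, where the backreacted geometry is no longer locally $AdS$.

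\end{document}
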